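\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\def\FF{\mathbb F}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\kb{\overline{k}}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}

\title{Polynomials whose value sets have positive proportion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1952, Chowla asked how many values a polynomial takes on a large finite field. The answer is governed by a monodromy group. These groups are classified for tame indecomposable polynomials, but not for long compositions.

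In this article, we determine when a tame polynomial of arbitrary degree takes a positive proportion of all values. If the proportion is at least $\varepsilon$, then the polynomial is a composition of $O(\varepsilon^{-6})$ polynomials, each of which is indecomposable, of Chebyshev type, or at most $2/\varepsilon$-to-one. We also prove a converse.

Finally, we show that a polynomial with $s$ indecomposable factors not of Dickson type takes a proportion $O(1/s)$ of all values, whatever its other factors are. This is a quantitative version of Schur's conjecture, and its order is optimal. As an application, we classify the sequences of tame polynomials with positive fixed-point proportion.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $k$ be a field that is either finite or algebraically closed. Let $\sigma$ be the Frobenius automorphism of $\kb/k$ in the first case and the identity in the second. Let $f\in k[x]$ be a nonconstant \textit{tame} polynomial, which means that no ramification index of $f$, including the one at $\infty$, is divisible by the characteristic of $k$. Write $A(f)$ and $G(f)$ for the Galois groups of $f(x)-t$ over $k(t)$ and over $\kb(t)$, acting on the roots. The elements of $A(f)$ that agree with $\sigma$ on the constants form a coset $\Phi(f)$ of $G(f)$. Its \textit{fixed-point proportion} is
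$$v(f):=\frac{\#\{g\in\Phi(f): g\text{ fixes a root of }f(x)-t\}}{\#\Phi(f)}.$$

This number comes from Chowla's question \cite{Chowla} on the size of the value set $f(\FF_q)$ when $q$ is large compared with $n=\deg f$. Following Birch and Swinnerton-Dyer \cite{BSD}, Cohen \cite{Cohen} proved that for $k=\FF_q$,
\begin{equation}
\label{eq:cohen}
\#f(\FF_q)=v(f)\,q+O_n(\sqrt q).
\end{equation}
To answer the question in terms of $f$, one still has to understand $v(f)$. The problem solved in this article is to decide, uniformly in the degree, for which polynomials $v(f)$ is bounded away from zero.

Let $T_n$ be the Chebyshev polynomial, defined by $T_n(z+z^{-1})=z^n+z^{-n}$. We say that $f$ of degree $n\ge2$ is of \textit{power type} if $f=\lambda\circ x^n\circ\mu$, and of \textit{Chebyshev type} if $f=\lambda\circ T_n\circ\mu$, for some linear $\lambda,\mu\in\kb[x]$. In both cases we say that $f$ is of \textit{Dickson type}. Over $\FF_q$ these two types have, respectively,
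\begin{equation}
\label{eq:dickson}
v(f)=\frac1{\gcd(n,q-1)}\qquad\text{and}\qquad v(f)=\frac1{2\gcd(n,q-1)}+\frac1{2\gcd(n,q+1)}
\end{equation}
(see \cite{CGM} for the second formula).

The extreme case $v(f)=1$ is the subject of Schur's conjecture. Fried \cite{Fried} proved that such an $f$ is a composition of linear polynomials and polynomials of Dickson type (see also \cite{Turnwald}), and Guralnick and Wan \cite{GW} studied the gap below $1$. For indecomposable $f$, Chowla's question can be answered from M\"uller's list of monodromy groups \cite{Muller}; see also \cite{Zieve}. Monodromy groups of compositions of two indecomposable polynomials were studied only recently, by Behajaina, K\"onig and Neftin \cite{BKN}.

For long compositions, earlier work follows two directions. In the first one, the group is shown to be close to an iterated wreath product. Odoni \cite{Odoni} did this for generic polynomials. K\"onig, Neftin and Rosenberg \cite{KNR} did it in characteristic zero when every indecomposable factor has degree at least $5$ and is not of Dickson type, and they deduced that the fixed-point proportion tends to zero. They point out that the remaining factors, such as quadratics and cubics, give much less rigid groups. In the second direction, one iterates a single map \cite{Jones2015,JKMT}. Fari\~na-Asategui and Radi \cite{FR} proved that, over an algebraically closed field, only the iterates of Chebyshev polynomials keep a positive proportion. Radi \cite{Radi} extended the vanishing to a large class of rational functions. These two proofs depend on the self-similarity of the group, which an arbitrary composition does not have. Moreover, positive proportions are more common when the field is not algebraically closed \cite{Farina}.

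The following notion accounts for these additional cases.

\begin{Definition}
Let $R\ge1$. We say that $f$ is \textit{at most $R$-to-one} if every element of $\Phi(f)$ fixes at most $R$ roots.
\end{Definition}

If $k=\FF_q$ and $q$ is large in terms of $\deg f$, this says that every element of $\FF_q$ other than a critical value has at most $R$ preimages in $\FF_q$. If $k$ is algebraically closed, it says that $\deg f\le R$. Such a polynomial has $v(f)\ge 1/R$. Our main result is the following:

\begin{Theorem}
\label{thm:structure}
There is an absolute constant $C_0$ with the following property. If $f\in k[x]$ is tame and $v(f)\ge\varepsilon>0$, then
$$f=g_1\circ\dots\circ g_\ell\qquad\text{with}\qquad \ell\le C_0\,\varepsilon^{-6},$$
where each $g_i\in k[x]$ is
\begin{enumerate}[\normalfont(1)]
\item indecomposable, or
\item of Chebyshev type, or
\item at most $2/\varepsilon$-to-one.
\end{enumerate}
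The $g_i$ can be obtained by grouping consecutive factors in any given decomposition of $f$ into indecomposables, and $v(g_i\circ\dots\circ g_j)\ge\varepsilon$ for all $i\le j$.
\end{Theorem}

Together with the numerical conditions given by \eqref{eq:dickson}, this description is also sufficient:

\begin{Theorem}
\label{thm:converse}
For every $C\ge1$ there is $\varepsilon>0$ with the following property. Let $k$ be finite and let $f=g_1\circ\dots\circ g_\ell$ be tame, where $\ell\le C$ and each $g_i\in k[x]$ is indecomposable, of Chebyshev type, or at most $C$-to-one. Suppose that $v(g_i\circ\dots\circ g_j)\ge1/C$ whenever $i\le j$ and this composition is of Dickson type. Then $v(f)\ge\varepsilon$.
\end{Theorem}

We do not claim that the exponent $6$ is optimal, and we do not list the polynomials in class (3); Example \ref{ex:two} shows some of them. For the factors that are not of Dickson type, we obtain the correct order of magnitude:

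\begin{Theorem}
\label{thm:sharp}
Let $f\in k[x]$ be a composition of tame indecomposable polynomials, $s\ge1$ of which are not of Dickson type. Then
$$v(f)\le\frac{3200}{s}.$$
\end{Theorem}

For a composition of $s$ generic polynomials of degree $n\ge4$ in characteristic zero, the group is the full iterated wreath product and $v(f)\sim2/s$ as $s\to\infty$ \cite{Odoni}. So only the constant in Theorem \ref{thm:sharp} can be improved.

We give two applications. The first is a version of Schur's conjecture for polynomials that are far from being permutations.

\begin{Corollary}
\label{cor:schur}
Let $K$ be a number field and let $f\in K[x]$. If $\#f(\FF_{\mathfrak p})\ge\varepsilon\,\#\FF_{\mathfrak p}$ for infinitely many primes $\mathfrak p$, then in any decomposition of $f$ into indecomposables all but at most $3200/\varepsilon$ factors are of Dickson type.
\end{Corollary}

The second solves the fixed-point proportion problem for arbitrary sequences of tame polynomials. The vanishing theorem of \cite{FR} corresponds to a constant sequence in part (1).

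\begin{Corollary}
\label{cor:sequences}
Let $f_1,f_2,\ldots\in k[x]$ be tame polynomials of degrees at least $2$, and let $v_\infty:=\lim_{n}v(f_1\circ\dots\circ f_n)$.
\begin{enumerate}[\normalfont(1)]
\item If $k$ is algebraically closed, then $v_\infty>0$ if and only if there is $a$ such that $f_{a+1}\circ\dots\circ f_n$ is of Chebyshev type for all $n>a$.
\item If $k=\FF_q$, then $v_\infty>0$ if and only if one of the following holds:
\begin{enumerate}[\normalfont(i)]
\item there is $R$ such that every $f_1\circ\dots\circ f_n$ is at most $R$-to-one;
\item there is $a$ such that $f_{a+1}\circ\dots\circ f_n$ is of Chebyshev type for all $n>a$, and $\min\{\gcd(d_n,q-1),\gcd(d_n,q+1)\}$ is bounded, where $d_n$ is its degree.
\end{enumerate}
\end{enumerate}
\end{Corollary}

The proofs never compute the monodromy group of a composition. We use the martingale of fixed points introduced by Jones \cite{Jones2007,Jones2015}. As in \cite{FR} and \cite[Theorem 6]{Radi}, we force this martingale to move by finding, in each relevant coset, an element with many fixed points below one vertex. Two arguments replace self-similarity. First, if the martingale can ever leave a value $r$, then it does so with probability at least $1/(64r^3)$, independently of the degrees and of the waiting time. Second, a coset with few fixed points produces a cover of the line with few branch points, and only Chebyshev polynomials keep the number of branch points from growing under pullback. The classification of finite simple groups enters only through \cite{Muller}.

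\subsection*{Organization}
In Section \ref{sec:monodromy} we fix the notation and collect the facts about monodromy groups that we need. In Section \ref{sec:jumps} we estimate the jumps of the fixed-point process and prove Theorem \ref{thm:sharp} and Corollary \ref{cor:schur}. In Section \ref{sec:cosets} we describe the polynomials having a coset with few fixed points. In Section \ref{sec:values} we prove Theorems \ref{thm:structure} and \ref{thm:converse} and Corollary \ref{cor:sequences}.

\section{Monodromy groups of compositions}
\label{sec:monodromy}

From now on, all the polynomials that we compose are tame.

\subsection{Inertia and indecomposable polynomials}

Let $f$ have degree $n$. The inertia groups in $G(f)$ are cyclic. A generator of an inertia group above $c\in\kb$ has as cycle lengths the multiplicities of the roots of $f-c$, and a generator above $\infty$ is an $n$-cycle. The Riemann--Hurwitz formula reads
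\begin{equation}
\label{eq:RH}
\sum_{c\in\kb}\bigl(n-\#f^{-1}(c)\bigr)=n-1.
\end{equation}
We denote by $M(f)$ the subgroup of $G(f)$ generated by all the inertia groups above $\infty$. It is transitive and normal in $A(f)$.

\begin{theorem}[\cite{Fried,Turnwald,Muller}]
\label{thm:indec}
Let $f\in k[x]$ be tame and indecomposable of degree $n$. Then $G(f)$ is primitive, and:
\begin{enumerate}[\normalfont(1)]
\item $f$ is of Dickson type if and only if $n$ is prime and $G(f)\le\AGL_1(n)$. In this case $G(f)$ is cyclic of order $n$ or dihedral of order $2n$.
\item If $f$ is not of Dickson type and $n>31$, then $G(f)\ge\Alt(n)$.
\end{enumerate}
\end{theorem}

Primitivity holds because $f$ stays indecomposable over $\kb$ \cite{FM}. Part (2) is proved in \cite{Muller} over $\mathbb C$. It carries over to tame polynomials, since a tame cover has the same group and ramification type as some complex cover \cite[XIII, Corollaire 2.12]{SGA1}.

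\begin{lemma}
\label{lem:M}
If $f$ is indecomposable of degree $n$ and not of Dickson type, then $n\ge4$ and $M(f)$ is doubly transitive. If $n>31$, then $M(f)\ge\Alt(n)$.
\end{lemma}

\begin{proof}
We have $n\ge4$ by Theorem \ref{thm:indec}(1). An $n$-cycle preserves only one block system with a given block size. Since $G(f)$ permutes the block systems of $M(f)$, it preserves each of them, so $M(f)$ is primitive. By the theorems of Burnside and Schur \cite[Theorems 11.7 and 25.3]{Wielandt}, a primitive group containing an $n$-cycle is doubly transitive, unless $n$ is prime and the cycle generates a normal subgroup. In the latter case this subgroup is characteristic in $M(f)$, so $G(f)\le\AGL_1(n)$, which is excluded. The last assertion follows from Theorem \ref{thm:indec}(2).
\end{proof}

We will often use the orbit counting formula for cosets (see for example \cite{GW}).

\begin{lemma}
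\label{lem:count}
Let $A$ be a finite group acting on a finite set, let $N$ be a normal subgroup and let $g\in A$. The average number of fixed points of an element of $gN$ is the number of $N$-orbits $O$ with $gO=O$.
\end{lemma}

\begin{proof}
A point of $O$ is fixed by $\#N/\#O$ elements of $gN$ if $gO=O$, and by none otherwise.
\end{proof}

\subsection{The fixed-point process}

Fix a decomposition $f=f_1\circ\dots\circ f_m$ into indecomposables over $k$, and abbreviate $A(f),G(f),\Phi(f),M(f)$ to $A,G,\Phi,M$. For $0\le a\le b\le m$ put
$$f_{a,b}:=f_{a+1}\circ\dots\circ f_b,$$
with $f_{a,a}=x$. Let $\mathcal L_j$ be the set of roots of $f_{0,j}(x)-t$. These sets are the levels of a rooted tree on which $A$ acts, the parent of $y\in\mathcal L_j$ being $f_j(y)$. Subscripts on groups denote stabilizers of vertices, and $N_a$ denotes the kernel of the action of $G$ on $\mathcal L_a$. The subgroup $N_a$ is normal in $A$.

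A vertex $y\in\mathcal L_a$ is transcendental over $k$, and its descendants in $\mathcal L_b$ are the roots of $f_{a,b}(x)-y$. Hence restriction to these descendants maps $A_y$, $G_y$ and $\Phi\cap A_y$ onto $A(f_{a,b})$, $G(f_{a,b})$ and $\Phi(f_{a,b})$.

Choose $g\in\Phi$ uniformly at random and define
$$X_j(g):=\#\{y\in\mathcal L_j:g(y)=y\},\qquad \Delta_j:=X_j-X_{j-1}.$$
Then $X_0=1$ and $v(f_{0,j})=\PP(X_j\ge1)$, and $X_a$ is constant on each coset of $N_a$.

\begin{lemma}
\label{lem:basic}
Let $0\le a\le b\le m$.
\begin{enumerate}[\normalfont(1)]
\item For $y\in\mathcal L_a$, the group induced by $N_a$ on the descendants of $y$ in $\mathcal L_b$ contains $M(f_{a,b})$.
\item The average of $X_b$ over a coset $gN_a\subseteq\Phi$ is $X_a(g)$. Thus $(X_j)$ is a martingale of mean $1$.
\item We have $v(f_{a,m})/\deg f_{0,a}\le v(f)\le v(f_{a,b})$.
\item If $f_{a,m}$ is at most $R$-to-one, then every $f_{0,j}$ is at most $(R\deg f_{0,a})$-to-one.
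\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $I\le G$ be an inertia group above $t=\infty$. It is cyclic and transitive on $\mathcal L_a$, so $I\cap G_y\le N_a$. The groups $I\cap G_y$ are the inertia groups above $y=\infty$, and their restrictions generate $M(f_{a,b})$.

By (1), the orbits of $N_a$ on $\mathcal L_b$ are the sets of descendants of the vertices of $\mathcal L_a$. So (2) follows from Lemma \ref{lem:count}.

For (3), the lower bound is the probability that $g$ fixes a given $y\in\mathcal L_a$ and one of its descendants in $\mathcal L_m$. For the upper bound we may assume $b=m$, because $v(f)\le v(f_{0,b})$. Let $z\in\mathcal L_m$ lie below $y$. Give each pair consisting of an element $g$ and a fixed vertex in $\mathcal L_m$ the weight $1/X_m(g)$. Summing the weights shows that $v(f)$ is the average of $1/X_m$ over $\Phi\cap A_z$. In the same way, $v(f_{a,m})$ is the average of $1/X'$ over this set, where $X'\le X_m$ counts the fixed vertices of $\mathcal L_m$ below $y$.

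For (4), we have $X_m\le R\deg f_{0,a}$ on $\Phi$, and (2) gives the same bound for every $X_j$.
\end{proof}

\section{Jumps of the fixed-point process}
\label{sec:jumps}

In this section we bound the individual jumps of the process from below, and their total size from above. When $X_{j-1}\ge1$, we measure a jump by
$$W_j:=\min\left\{\frac{\Delta_j^2}{X_{j-1}},\,|\Delta_j|\right\}.$$

\subsection{Factors that are not of Dickson type}

\begin{lemma}
\label{lem:nondickson}
Suppose that $f_j$ is not of Dickson type, and let $\mathcal C\subseteq\Phi$ be a coset of $N_{j-1}$ on which $X_{j-1}=r\ge1$. Then $\EE(W_j\mid\mathcal C)\ge1/32$.
\end{lemma}

\begin{proof}
Let $n=\deg f_j$. Let $B_1,\dots,B_r$ be the sets of children of the $r$ fixed vertices, and let $Y_i$ be the number of fixed points in $B_i$. Then $\Delta_j=\sum_i(Y_i-1)$. By Lemmas \ref{lem:M} and \ref{lem:basic}(1), the group $N_{j-1}$ is doubly transitive on each $B_i$. By Lemma \ref{lem:count}, each $Y_i$ has mean $1$ and variance $1$ on $\mathcal C$.

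Suppose first that $n\le31$. We claim that $\EE(Y_iY_l\mid\mathcal C)\ge1$ for $i\ne l$. The permutation characters of $N_{j-1}$ on $B_i$ and $B_l$ each have two irreducible constituents, so $N_{j-1}$ has at most two orbits on $B_i\times B_l$. By Lemma \ref{lem:count}, the claim can only fail if there are two orbits and $\mathcal C$ interchanges them. Either orbit is then a bipartite graph in which every vertex has $n/2$ neighbors. By double transitivity, any two vertices of $B_i$ have the same number $\lambda$ of common neighbors, and
$$\lambda(n-1)=\frac n2\left(\frac n2-1\right).$$
This is impossible for $n\ge4$, because $n-1$ is coprime to both factors on the right. The claim gives $\EE(\Delta_j^2\mid\mathcal C)\ge r$. Since $|\Delta_j|\le31r$, we have $W_j\ge\Delta_j^2/(31r)$, and the result follows.

Suppose now that $n>31$. Let $H$ be the derived subgroup of the group induced by $N_{j-1}$ on $B_1\cup\dots\cup B_r$. It is a subdirect product of $r$ copies of the simple group $\Alt(n)$. By Scott's lemma \cite{Scott}, it is a direct product of full diagonal subgroups, one for each part $\pi$ of a partition of $\{1,\dots,r\}$. Every automorphism of $\Alt(n)$ is induced by a unique element of $\Sym(n)$. So we may identify the sets $B_i$ with $i\in\pi$ in such a way that $H$ acts identically on them. The elements of $\mathcal C$ normalize $H$ and preserve each $B_i$, so they also act identically on these sets.

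Therefore, on each coset of $H$ in the image of $\mathcal C$,
$$\Delta_j=\sum_\pi\#\pi\cdot(Y_\pi-1),$$
where the $Y_\pi$ are independent and each one counts the fixed points of a random element in a coset of $\Alt(n)$. Since $\Alt(n)$ is $4$-transitive, Lemma \ref{lem:count} shows that $Y_\pi-1$ has mean $0$, second moment $1$ and fourth moment $4$. Hence $\Delta_j$ has second moment $V=\sum_\pi(\#\pi)^2\ge r$ and fourth moment at most $4V^2$. By the Paley--Zygmund inequality, $\Delta_j^2\ge V/2$ with probability at least $1/16$. On this event $W_j\ge1/2$.
\end{proof}

\subsection{The first possible jump}

A factor of Dickson type may leave the process unchanged, and so may an arbitrarily long run of such factors. The next result shows that a change which is possible is never very unlikely.

\begin{proposition}
\label{prop:gap}
Let $\mathcal C\subseteq\Phi$ be a coset of $N_a$ on which $X_a=r\ge1$. Suppose that $X_j$ is not identically $r$ on $\mathcal C$ for some $j>a$, and take the least such $j$. Then
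$$\PP(\Delta_j\ne0\mid\mathcal C)\ge\frac1{64r^3}.$$
\end{proposition}

\begin{proof}
All probabilities in this proof are conditional on $\mathcal C$. Put $P=\PP(\Delta_j\ne0)$ and $n=\deg f_j$. By the choice of $j$, the function $\Delta_j=X_j-r$ is not identically zero. It has mean zero and is at least $-r$, so
\begin{equation}
\label{eq:L1}
\EE|\Delta_j|\le2rP.
\end{equation}

If $f_j$ is not of Dickson type, we apply Lemma \ref{lem:nondickson} to the cosets of $N_{j-1}$ in $\mathcal C$. This gives $\EE|\Delta_j|\ge1/32$, so $P\ge1/(64r)$.

Suppose that $f_j$ is of Dickson type and $n\le r$. Then $|\Delta_j|\le r^2$. By Lemma \ref{lem:count} applied to $\mathcal L_j\times\mathcal L_j$, the positive number $\EE\Delta_j^2=\EE X_j^2-r^2$ is an integer. Thus $1\le r^2\,\EE|\Delta_j|\le2r^3P$.

Suppose finally that $f_j$ is of Dickson type and $n>r$. Then $n$ is prime, and $A(f_j)\le\AGL_1(n)$ because $A(f_j)$ normalizes the unique subgroup of order $n$ of $G(f_j)$. So a fixed vertex of $\mathcal L_{j-1}$ has $0$, $1$ or $n$ fixed children. Let $Y(g)$ count the vertices $z\in\mathcal L_j$ such that $g$ fixes $z$ and all its siblings. If $Y$ vanished on $\mathcal C$, then $\Delta_j\le0$ on $\mathcal C$, which is impossible. So some $z$ is counted by some element of $\mathcal C$.

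The elements of $\mathcal C$ that count $z$ form a coset of the pointwise stabilizer in $N_a$ of $z$ and its siblings. As $G(f_j)$ is cyclic or dihedral, this subgroup has index at most $2$ in the stabilizer of $z$ in $N_a$. So $z$ is counted with probability at least $1/(2\#O)$, where $O$ is the $N_a$-orbit of $z$. Conjugation by $N_a$ preserves $\mathcal C$, so the same holds for every vertex of $O$, and $\EE Y\ge1/2$. If $Y>0$, then $X_j\ge Y\ge n>r$. Hence
$$\frac12\le\EE\bigl(X_j\mathbf 1_{\Delta_j\ne0}\bigr)=r-r(1-P)=rP.\qedhere$$
\end{proof}

\subsection{The total size of the jumps}

\begin{lemma}
\label{lem:total}
Let $p=\PP(X_a\ge1)$ and let $B\ge1$ be a real number with $2Bp\ge1$. Then
$$\sum_{j>a}\EE\bigl(W_j\mathbf 1_{1\le X_{j-1}\le B}\bigr)\le4\bigl(1+\log(2Bp)\bigr).$$
\end{lemma}

\begin{proof}
Define $\psi(0)=0$, $\psi(x)=x(1+\log(2B/x))$ for $0<x\le2B$, and $\psi(x)=2B$ for $x\ge2B$. This function is concave and nonnegative, and $\psi''(x)=-1/x$ on $(0,2B)$. For $1\le r\le B$ put
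$$D_r(x):=\psi(r)+\psi'(r)(x-r)-\psi(x).$$
Then $D_r(x)\ge(x-r)^2/(4r)$ on $[0,2r]$. Since $D_r$ is convex and vanishes at $r$, it follows that $D_r(x)\ge(x-r)/4$ for $x\ge2r$. We use these bounds when $1\le X_{j-1}\le B$, and Jensen's inequality otherwise. By the martingale property,
$$\EE\psi(X_{j-1})-\EE\psi(X_j)\ge\tfrac14\,\EE\bigl(W_j\mathbf 1_{1\le X_{j-1}\le B}\bigr).$$
Now sum over $j>a$. Jensen's inequality on the event $X_a\ge1$ gives $\EE\psi(X_a)\le p\,\psi(1/p)=1+\log(2Bp)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $j_1<\dots<j_s$ be the indices of the factors that are not of Dickson type, and put $p_i=\PP(X_{j_i}\ge1)$. The sequence $p_i$ is positive and nonincreasing, and $v(f)\le p_s$.

Let $2i\le s$ and take $B=2/p_{2i}$. By Markov's inequality, $\PP(1\le X_{j-1}\le B)\ge p_{2i}/2$ for all $j\le j_{2i}$. We apply Lemma \ref{lem:total} with $a=j_i$, and bound the terms $j_{i+1},\dots,j_{2i}$ by Lemma \ref{lem:nondickson}. This gives
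$$\frac{i\,p_{2i}}{64}\le4\left(1+\log\frac{4p_i}{p_{2i}}\right).$$
In terms of $u_i=ip_i$, this is $u_{2i}\le512(1+\log(8u_i/u_{2i}))$. So either $u_{2i}\le u_i$ or $u_{2i}\le512(1+\log8)<1600$. Since $u_1\le1$, we obtain $u_i\le1600$ whenever $i\le s$ is a power of $2$. Taking such an $i$ with $i>s/2$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:schur}]
Let $s\ge1$ be the number of factors that are not of Dickson type. In a fixed degree, being decomposable over the algebraic closure and being of Dickson type are constructible conditions on the coefficients. So, by \cite{FM}, for all but finitely many $\mathfrak p$ the factors reduce to tame indecomposable polynomials, $s$ of which are not of Dickson type. By \eqref{eq:cohen} and Theorem \ref{thm:sharp}, we get $\varepsilon\le3200/s+o(1)$ as $\#\FF_{\mathfrak p}\to\infty$.
\end{proof}

\section{Cosets with few fixed points}
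\label{sec:cosets}

In this section we study the compositions along which the process can stay at a small positive value. Fix an integer $R\ge1$.

\begin{definition}
A polynomial $h$ is \textit{$R$-quiet} if $\Phi(h)$ contains a coset of $M(h)$ all of whose elements fix at most $R$ roots.
\end{definition}

Linear polynomials are $R$-quiet. The quotient $G(h)/M(h)$ corresponds to a cover that is unramified at $\infty$, so we first describe how such covers behave under pullback.

\begin{lemma}
\label{lem:branch}
Let $E/\kb(t)$ be a nontrivial tame Galois extension, unramified at $\infty$, with $b$ branch points. Let $u$ be a tame polynomial of degree $d$ and let $u(y)=t$. Then $E(y)/\kb(y)$ is tame and unramified at $\infty$, and its number $b'$ of branch points satisfies
$$b'-2\ge d(b-2)\ge0.$$
If $b'=2$ and $d\ge2$, then $u=\pm T_d$ after linear changes of $t$ and $y$ that move both sets of branch points to $\{\pm2\}$.
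\end{lemma}

\begin{proof}
Tameness and the absence of ramification are preserved by base change. A nontrivial tame cover of the line has at least two branch points, so $b\ge2$. Let $S$ be the set of branch points of $E$, and let $e$ be the number of points of $u^{-1}(S)$ at which $u$ is unramified. Each of these is a branch point of $E(y)$, so $b'\ge e$. The other points of $u^{-1}(S)$ have multiplicity at least $2$, so $\#u^{-1}(S)\le(db+e)/2$. By \eqref{eq:RH},
$$d-1\ge db-\#u^{-1}(S)\ge\frac{db-e}{2}.$$
Hence $b'\ge e\ge d(b-2)+2$.

If $b'=2$, then $b=e=2$ and all these inequalities are equalities. So the points of $u^{-1}(S)$ other than the two branch points of $E(y)$ are double. For $d\ge2$ such points exist, and so the characteristic is not $2$. After the linear changes, $u^2-4=(y^2-4)w^2$ for some polynomial $w$. Put $y=z+z^{-1}$. The two Laurent polynomials
$$\tfrac12\bigl(u(y)\pm(z-z^{-1})w(y)\bigr)$$
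have product $1$ and are interchanged by $z\mapsto z^{-1}$. Hence they are $cz^l$ and $cz^{-l}$ with $c^2=1$. Adding them gives $u=\pm T_d$.
\end{proof}

\begin{proposition}
\label{prop:quiet}
Suppose that $f=f_1\circ\dots\circ f_m$ is $R$-quiet. Then there are $0\le i\le j\le m$ such that
\begin{enumerate}[\normalfont(1)]
\item $i=0$ or $f_{0,i}$ is of Chebyshev type,
\item $j-i\le1+\lceil\log_2(2R)\rceil$, and
\item $f_{j,m}$ is at most $R$-to-one.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $i$ maximal subject to (1), and put $j=i+1+\lceil\log_2(2R)\rceil$. If $j\ge m$, we replace $j$ by $m$ and we are done. So assume $j<m$. Fix $y\in\mathcal L_j$, let $S$ be the set of its descendants in $\mathcal L_m$, and put $n=\#S=\deg f_{j,m}$.

Let $\alpha M\subseteq\Phi$ be a coset whose elements fix at most $R$ roots. Since $M$ is transitive, we may assume that $\alpha$ fixes $y$. The group $M_y$ is transitive on $S$ and normal in $A_y$. Let $\mathcal O$ be the set of orbits of $M_y$ on the $(R+1)$-tuples of distinct elements of $S$. Then $A_y$ acts on $\mathcal O$, and $\alpha$ fixes no element of $\mathcal O$ by Lemma \ref{lem:count}. If $G_y$ acts trivially on $\mathcal O$, then no element of $\alpha G_y=\Phi\cap A_y$ fixes one of these tuples. This proves (3).

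Suppose then that $G_y$ acts nontrivially on $\mathcal O$. Since $G/M\cong G_y/M_y$, this action extends to a homomorphism $\theta:G\to\Sym(\mathcal O)$ that is trivial on $M$. The fixed field $E$ of $\ker\theta$ is a nontrivial tame Galois extension of $\kb(t)$, unramified at $\infty$. Let $b$ be the number of branch points of $E(y)/\kb(y)$. We bound $b$ in two ways.

Let $c\in\kb$ be one of these branch points and let $\tau\in G_y$ generate an inertia group above $y=c$. Then $\tau$ moves some $O\in\mathcal O$, so it moves at least one coordinate of every tuple in $O$. Each coordinate of a uniformly random tuple in $O$ is uniformly distributed on $S$, because $M_y$ is transitive. Therefore $\tau$ moves at least $n/(R+1)$ points of $S$, and
$$n-\#f_{j,m}^{-1}(c)\ge\frac{n}{2(R+1)}.$$
Summing over $c$ and using \eqref{eq:RH} gives $b<2R+2$.

On the other hand, let $y'\in\mathcal L_{i+1}$ be the ancestor of $y$. As $f_{0,i+1}$ is not of Chebyshev type, Lemma \ref{lem:branch} shows that $E(y')/\kb(y')$ has at least three branch points. Applying the lemma again, with $u=f_{i+1,j}$, gives
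$$b-2\ge\deg f_{i+1,j}\ge2^{j-i-1}\ge2R.$$
This is a contradiction.
\end{proof}

\section{Value sets of positive proportion}
\label{sec:values}

We now combine the two previous sections.

\subsection{The structure theorem}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Fix a decomposition $f=f_1\circ\dots\circ f_m$ into indecomposables and put $R=\lfloor2/\varepsilon\rfloor$. By Markov's inequality,
\begin{equation}
\label{eq:small}
\PP(1\le X_a\le R)\ge\varepsilon-\frac1{R+1}\ge\frac\varepsilon2\qquad\text{for all }a.
\end{equation}

Suppose that $f_{a,b}$ is not $R$-quiet. Let $\mathcal C\subseteq\Phi$ be a coset of $N_a$ on which $X_a=r$ with $1\le r\le R$, and let $y\in\mathcal L_a$ be a vertex fixed by $\mathcal C$. By Lemma \ref{lem:basic}(1), the restriction of $\mathcal C$ to the descendants of $y$ in $\mathcal L_b$ contains a coset of $M(f_{a,b})$ inside $\Phi(f_{a,b})$. So $X_b>R$ somewhere on $\mathcal C$. By Proposition \ref{prop:gap}, there is $j$ with $a<j\le b$ such that $X_{j-1}=r$ on $\mathcal C$ and $\PP(\Delta_j\ne0\mid\mathcal C)\ge1/(64R^3)$. On this event $W_j\ge1/R$. Adding over the cosets $\mathcal C$ and using \eqref{eq:small}, we obtain
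\begin{equation}
\label{eq:window}
\sum_{a<j\le b}\EE\bigl(W_j\mathbf 1_{1\le X_{j-1}\le R}\bigr)\ge\frac{\varepsilon}{128R^4}.
\end{equation}

Put $a_0=0$, and let $a_{l+1}$ be the least $b>a_l$ such that $f_{a_l,b}$ is not $R$-quiet, as long as there is one. Say that this stops at $a_J$. We add \eqref{eq:window} over these $J$ disjoint intervals and apply Lemma \ref{lem:total} with $a=0$ and $B=R$. This gives
$$J\le512\,\varepsilon^{-1}R^4\bigl(1+\log(2R)\bigr).$$

By construction, the polynomials $f_{a_l,a_{l+1}-1}$ and $f_{a_J,m}$ are $R$-quiet. So $f$ is a composition of $J+1$ polynomials that are $R$-quiet and $J$ indecomposable polynomials. By Proposition \ref{prop:quiet}, each of the former is a composition of at most $3+\lceil\log_2(2R)\rceil$ polynomials from the classes (1)--(3), obtained by grouping consecutive factors. The total number is $O(\varepsilon^{-5}\log^2(2/\varepsilon))=O(\varepsilon^{-6})$. The last assertion of the theorem is Lemma \ref{lem:basic}(3).
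\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sequences}]
The limit exists by Lemma \ref{lem:basic}(3). The factors in a decomposition of a tame polynomial are determined up to linear maps by their degrees, since a full cycle preserves only one block system of each size. As $T_{de}=T_d\circ T_e$, every nonlinear factor of a polynomial of Chebyshev type is of Chebyshev type.

Suppose that $v_\infty>0$. Refine the sequence into indecomposables, and use the notation $f_{a,b}$ for the refined sequence. For every $n$, Theorem \ref{thm:structure} cuts $f_{0,n}$ at a bounded number of indices. Pass to a subsequence along which the number of cuts is constant, and each cut is either constant or tends to infinity. The first interval of unbounded length gives a fixed $a$ such that, for infinitely many $b$, the polynomial $f_{a,b}$ is at most $2/v_\infty$-to-one, or, for infinitely many $b$, it is of Chebyshev type.

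In the first case, Lemma \ref{lem:basic}(4) gives (i). This cannot happen over an algebraically closed field, since the degrees are unbounded. In the second case, every $f_{a',b}$ with $a\le a'<b$ is of Chebyshev type. If $k=\FF_q$, the condition on the greatest common divisors follows from Lemma \ref{lem:basic}(3) and \eqref{eq:dickson}.

Conversely, (i) gives $v_\infty\ge1/R$. In the Chebyshev case, $v(f_{a+1}\circ\dots\circ f_n)$ is bounded below. Over $\FF_q$ this follows from \eqref{eq:dickson}. Over an algebraically closed field it holds because at least a quarter of the elements of a dihedral group fix a vertex of the polygon. The lower bound in Lemma \ref{lem:basic}(3) now gives $v_\infty>0$.
\end{proof}

\subsection{The converse}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Let $k=\FF_q$. By merging factors, which preserves the hypotheses, we may assume that no composition of two or more consecutive $g_i$ is of Chebyshev type. Let $Q=q^e$, where $e\to\infty$ through the integers congruent to $1$ modulo a sufficiently divisible integer. Passing from $\FF_q$ to $\FF_Q$ then changes none of the cosets $\Phi$ involved, and $Q\equiv q\pmod{\deg f}$. By \eqref{eq:cohen}, it suffices to bound $\#f(\FF_Q)/Q$ from below.

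Call $i$ \textit{large} if $g_i$ is of Chebyshev type and of degree at least $6$. If $i$ is not large, then
\begin{equation}
\label{eq:pairs}
\#\{(x,x')\in\FF_Q^2:g_i(x)=g_i(x')\}\le\bigl(\max\{C,5\}+o(1)\bigr)Q.
\end{equation}
This is clear if $g_i$ is at most $C$-to-one or has degree at most $5$. If $g_i$ is of power type, it is at most $C$-to-one by \eqref{eq:dickson}. In the remaining case $G(g_i)$ is doubly transitive, so the curve $g_i(x)=g_i(x')$ has two geometric components, and we apply Weil's bound.

Let $i$ be large and let $n=\deg g_i$. Then $q$ is odd, and $g_i$ has exactly two finite critical values, with exactly two simple points above them. Let $P_i\in k[x]$ be the monic quadratic vanishing at these two points. After a translation over $k$, we have $P_i=x^2-4a$ and
$$g_i(z+a/z)=\beta\bigl(z^n+(a/z)^n\bigr)+\gamma$$
for some constants $\beta\ne0$ and $\gamma$. Write $x\in\FF_Q$ as $z+a/z$. If $P_i(x)$ is a nonzero square, then $z\in\FF_Q$. If it is a nonsquare, then $z\in\FF_{Q^2}$ has norm $a$. So the fibers of $g_i$ restricted to these two sets have at most $\gcd(n,Q-1)$ and $\gcd(n,Q+1)$ elements, respectively. By \eqref{eq:dickson}, one of these numbers is at most $C$. Hence there is a sign $\eta_i$ such that $g_i$ has fibers of size at most $C$ on the set where $\chi(P_i(x))=\eta_i$. Here $\chi$ is the quadratic character of $\FF_Q$.

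We claim that no nonempty product of the polynomials
$$\widetilde P_i:=P_i\circ g_{i+1}\circ\dots\circ g_\ell\qquad(i\text{ large})$$
is a square in $\kb[x]$. For $U$ of even degree, let $o(U)$ be the number of its roots of odd multiplicity, that is, the number of branch points of $\kb(x,\sqrt U)$. By Lemma \ref{lem:branch}, $o(U\circ u)\ge o(U)$ for every tame $u$. Given large indices $i_1<\dots<i_s$, let $u_l$ be the composition of the $g_i$ with $i_l<i<i_{l+1}$, and define
$$U_1=P_{i_1},\qquad U_{l+1}=(U_l\circ u_l\circ g_{i_{l+1}})\cdot P_{i_{l+1}}.$$
If $U_l\circ u_l$ has a root of odd multiplicity that is not a critical value of $g_{i_{l+1}}$, then $o(U_{l+1})\ge6-2=4$. Such a root exists for $l=1$. Indeed, otherwise the roots of odd multiplicity of $P_{i_1}\circ u_1$ are exactly the two critical values of $g_{i_2}$. Move these, and the roots of $P_{i_1}$, to $\pm2$. By Lemma \ref{lem:branch}, $u_1$ becomes $\pm x$ or $\pm T_d$. Then $g_{i_1}\circ u_1\circ g_{i_2}$ is of Chebyshev type, contrary to our assumption. For $l\ge2$ such a root exists by induction, because $o(U_l\circ u_l)\ge4$. So $o(U_s)>0$. Since $\widetilde P_{i_1}\cdots\widetilde P_{i_s}=U_s\circ g_{i_s+1}\circ\dots\circ g_\ell$, the claim follows.

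By the claim and Weil's bound for character sums, the set
$$S_\ell:=\{x\in\FF_Q:\chi(\widetilde P_i(x))=\eta_i\text{ for all large }i\}$$
has at least $(2^{-C}+o(1))Q$ elements. Put $S_{i-1}=g_i(S_i)$ for $i=\ell,\dots,1$. If $i$ is large, then $\#S_{i-1}\ge\#S_i/C$. Otherwise \eqref{eq:pairs} and the Cauchy--Schwarz inequality give
$$\frac{\#S_{i-1}}Q\ge\frac{(\#S_i/Q)^2}{\max\{C,5\}+o(1)}.$$
After at most $C$ steps, the set $S_0\subseteq f(\FF_Q)$ has a proportion bounded below in terms of $C$ alone.
\end{proof}

We end with an example showing that class (3) of Theorem \ref{thm:structure} cannot be reduced to permutations and power maps.

\begin{example}
\label{ex:two}
Let $q\equiv3\pmod4$ and let $n$ be a prime not dividing $q(q^2-1)$. For $a\in\FF_q^\times$, the Dickson polynomial $D_n(x,a)$, defined by $D_n(z+a/z,a)=z^n+(a/z)^n$, is odd and permutes $\FF_q$. Define $E_a\in\FF_q[x]$ by $E_a(x^2)=D_n(x,a)^2$. Both $E_a$ and $x^2$ permute the set of squares of $\FF_q$, and the same is true over $\FF_{q^e}$ for every $e\equiv1\pmod{n-1}$. So if $h$ is any composition of copies of $x^2$ and of polynomials $E_a$ with varying $a$, then $h(x^2)$ is at most $2$-to-one and $v(h(x^2))=1/2$. These polynomials have arbitrarily many quadratic factors, none of which is a permutation, separated by factors that are not of power type.
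\end{example}

\end{document}
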